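\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\m}{\mathbf}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\Rimp}{\mathbf{R}_{\to}}
\newcommand{\Vn}{\mathsf{V}_n}
\newcommand{\U}{\mathsf{u}}
\newcommand{\R}{\mathsf{r}}
\newcommand{\Sl}{\mathsf{s}}
\newcommand{\W}{\mathsf{w}}
\DeclareMathOperator{\Dn}{Dn}

\title{Relevant implication is structurally complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
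A rule is \emph{admissible} in a logic if every substitution that turns its premises into theorems also turns its conclusion into a theorem. The logic is \emph{structurally complete} if each admissible rule with finitely many premises is derivable. Slaney and Meyer proved in 1992 that the implication--conjunction fragment of the relevance logic $\m R$ is structurally complete, and left the case of pure implication open. We show that the pure implication fragment $\Rimp$, also known as $\m{BCIW}$, is structurally complete. In fact, for each finite set of formulas $\Gamma$ there is one substitution that turns exactly the consequences of $\Gamma$ into theorems. The same holds when contraction is weakened to $x^n\le x^{n+1}$. The proof uses the partition of a residuated structure into fibers indexed by positive idempotents: we glue an arbitrary model of $\Gamma$ over a lower fiber, in which the premises can be enforced by terms whose value is the identity.
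\end{abstract}

\section{Introduction}

The logic of \emph{relevant implication} $\Rimp$ has $\to$ as its only connective, modus ponens as its only rule, and as axioms all substitution instances of
\begin{align*}
&\text{(B)}\ \ (x\to y)\to((z\to x)\to(z\to y)), &&\text{(I)}\ \ x\to x,\\
&\text{(C)}\ \ (x\to(y\to z))\to(y\to(x\to z)), &&\text{(W)}\ \ (x\to(x\to y))\to(x\to y).
\end{align*}
It goes back to Church~\cite{Ch51} and is the implicational fragment of the relevance logic $\m R$~\cite{AB75}. A \emph{rule} $\Gamma/\delta$ consists of a finite set of formulas $\Gamma$ and a formula $\delta$. It is \emph{derivable} if $\Gamma\vdash\delta$, and \emph{admissible} if $\sigma\delta$ is a theorem for every substitution $\sigma$ that maps all members of $\Gamma$ to theorems. Derivable rules are admissible, and a logic in which the converse holds is called \emph{structurally complete}~\cite{Po71}.

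Much is known about this property in the vicinity of $\Rimp$:
\begin{itemize}
\item intuitionistic implication is structurally complete (Prucnal~\cite{Pr72}),
\item so is the implication--conjunction fragment of $\m R$ (Slaney and Meyer~\cite{SM92}),
\item the contraction-free logics $\m{BCI}$ and $\m{BCK}$ are not (see~\cite{KH16} and~\cite{Ko14}), and
\item no consistent axiomatic extension of $\m R$ other than classical logic is structurally complete (Raftery and \'Swirydowicz~\cite{RS16}).
\end{itemize}
Olson, Raftery and van Alten~\cite{ORA08} treat many further fragments of substructural logics. The case of $\Rimp$ itself was left open in~\cite{SM92} and, to our knowledge, has remained so. We settle it affirmatively.

The two positive results above use Prucnal's substitution $x\mapsto g\to x$, where $g$ stands for the premises. This works when $g$ can be both duplicated and discarded. Slaney and Meyer use conjunction to make the premises discardable. With implication alone no substitution of this kind exists, even for the single premise $x\to y$ (Section~\ref{sec:examples}).

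Our way around this obstacle comes from the decomposition theory of Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil and Sugimoto~\cite{BGJPS25}. They sort the elements $a$ of a residuated semigroup into fibers according to the positive idempotent $1_a:=a\to a$, and compare a fiber with the one at a larger idempotent $q$ by means of \emph{two} maps,
\[
\varphi_q(a):=qa\qquad\text{and}\qquad\psi_q(a):=q\to a .
\]
This picture shows how far Prucnal's method reaches without conjunction. A premise can be discarded if its value is exactly the identity (Theorem~\ref{thm:lifting}). But then all its subformulas lie in the lowest fiber, which is far from true in an arbitrary model $\m A$ of $\Gamma$.

We therefore place $\m A$ above a new positive idempotent $q$ and build a lowest fiber underneath it. The value of each subformula $\alpha$ of $\Gamma$ becomes a residual $u\to x_\alpha$ of two elements of that fiber, and $\Gamma$ is replaced by inequalities in which these residuals do not occur. The difference between $\varphi_q$ and $\psi_q$ keeps all the terms in these inequalities in the lowest fiber. The outcome, Theorem~\ref{thm:main}, is a substitution $\sigma_\Gamma$ such that for every formula $\delta$
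\[
\Gamma\vdash\delta\quad\iff\quad{}\vdash\sigma_\Gamma\delta .
\]

Section~\ref{sec:idempotents} collects the algebraic facts that we need, and Section~\ref{sec:lifting} adapts Prucnal's substitution. The premises are rewritten in Section~\ref{sec:premises} and the lowest fiber is built in Section~\ref{sec:gluing}. The main theorem and its consequences are in Section~\ref{sec:main}. Section~\ref{sec:examples} contains three limiting examples, and Table~\ref{tab:summary} in Section~\ref{sec:conclusion} compares our results with the known ones.

\section{Positive Idempotents in Contractive Residuated Lattices}\label{sec:idempotents}

All monoids in this paper are commutative. A \emph{residuated monoid} is a partially ordered monoid with an operation $\to$ such that
\[
ab\le d\quad\iff\quad a\le b\to d .
\]
It satisfies $a\to(b\to d)=ab\to d=b\to(a\to d)$. It is a \emph{residuated lattice} if the order is a lattice order; see~\cite{GJKO07} for background. We fix an integer $n\ge1$ and write $\Vn$ for the class of residuated lattices that satisfy $x^n\le x^{n+1}$. Note that $\mathsf V_1\subseteq\Vn$.

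\emph{Formulas} are built from countably many variables by $\to$, and \emph{terms} by $\to$ and multiplication. For a list of formulas $\Delta=\pair{\alpha_1,\dots,\alpha_k}$, we abbreviate $\alpha_1\to(\cdots\to(\alpha_k\to\beta)\cdots)$ to $\Delta\to\beta$. A valuation $v$ \emph{satisfies} a term $t$ if $1\le v(t)$. For formulas, we write $\Gamma\vdash\delta$ if every valuation in a member of $\Vn$ that satisfies $\Gamma$ also satisfies $\delta$.

We call this logic $\m L_n$. It is the implicational fragment of the Full Lambek calculus with exchange and the knotted contraction axiom $x^n\to x^{n+1}$; see~\cite{vA05,GGRS25} for these logics. It is well known that $\m L_1=\Rimp$, and we recall the proof.

The downsets of a partially ordered monoid $\m P$ form a residuated lattice $\Dn\m P$ under inclusion, where
\[
XY:={\downarrow}\{ab:a\in X,\ b\in Y\},\qquad X\to Y:=\{b: ab\in Y\text{ for all }a\in X\},\qquad 1:={\downarrow}1 .
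\]
If $\m P$ satisfies $x\le x^2$, then $\Dn\m P\in\mathsf V_1$, because $a\in X$ implies $a\le a^2\in XX$.

\begin{proposition}\label{prop:completeness}
The logics $\m L_1$ and $\Rimp$ have the same consequence relation.
\end{proposition}

\begin{proof}
Every valuation in a member of $\mathsf V_1$ satisfies the axioms of $\Rimp$, and modus ponens preserves satisfaction. For the converse, let $\m P$ be the monoid of finite multisets of formulas, where $\Delta\le\Delta'$ if $\Delta'$ is obtained from $\Delta$ by repeating some of its members. It satisfies $x\le x^2$. Let $[\alpha]$ be the set of all $\Delta$ such that $\Delta\to\alpha$ is derivable from $\Gamma$ in $\Rimp$. The order in which $\Delta$ is listed is irrelevant by (B) and (C), and $[\alpha]$ is a downset by (W). We have $[\alpha\to\beta]\subseteq[\alpha]\to[\beta]$ by (B) and (C), and the reverse inclusion holds because $\pair\alpha\in[\alpha]$. So $\alpha\mapsto[\alpha]$ is a valuation in $\Dn\m P$, and it satisfies exactly the formulas derivable from $\Gamma$.
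\end{proof}

A \emph{positive idempotent} of a residuated monoid is an element $p$ with $1\le p=p^2$. The \emph{fiber} at $p$ is the set of all $a$ with $1_a=p$, and the fiber at $1$ is the \emph{lowest} one. The next lemma is the commutative case of facts from~\cite[Sections~2, 3 and~6]{BGJPS25}.

\begin{lemma}\label{lem:fibers}
Let $a,b$ be elements of a residuated monoid and $p$ a positive idempotent.
\begin{enumerate}[(1)]
\item $1_a$ is a positive idempotent and $1_aa=a$.
\item Both $1_a$ and $1_b$ lie below $1_{ab}$ and below $1_{a\to b}$.
\item $p\le1_a$ if and only if $pa=a$, if and only if $\psi_p(a)=\varphi_p(a)$.
\item $p\le a\to b$ if and only if $\varphi_p(a)\le\psi_p(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $1_a$ is the largest $d$ with $da\le a$. Both $1$ and $1_a1_a$ have this property, which gives~(1). Part~(2) follows from $1_aab=ab=1_bab$, from $1_a(a\to b)a=(a\to b)a\le b$, and from $1_b(a\to b)a\le1_bb=b$. For~(3), we always have $\psi_p(a)\le a\le\varphi_p(a)$, so each condition is equivalent to $pa\le a$. Both conditions in~(4) say that $pa\le b$.
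\end{proof}

For an element $f$ of a residuated monoid $\m B$, put
\[
B^f:=\{b\to f:b\in B\}\qquad\text{and}\qquad a\circ b:=(a\to(b\to f))\to f .
\]
This is the usual double negation construction. It provides a multiplication and an identity that are expressed by implication alone.

\begin{lemma}\label{lem:regular}
The set $B^f$ contains $f$ and is a residuated monoid $\m B^f$ with multiplication $\circ$, identity $1_f$, and the order and residual of $\m B$. For $a\in B^f$ we have $1_fa=a$, and $1_f\le a$ if and only if $1\le a$.
\end{lemma}

\begin{proof}
The set $B^f$ contains $1\to f=f$, and it is closed under $\to$ because $a\to(b\to f)=ab\to f$. It is the image of the closure operator $\nu(a):=(a\to f)\to f$. Since $a\circ b=\nu(ab)$, for $a,b,d\in B^f$ we have $a\circ b\le d$ if and only if $a\le b\to d$. It follows that both bracketings of $a_1\circ a_2\circ a_3$ equal $\nu(a_1a_2a_3)$. By Lemma~\ref{lem:fibers}(2) and~(3), $1_fa=a$ for $a\in B^f$, so $1_f\circ a=a$. The last claim holds because $1_f=\nu(1)$.
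\end{proof}

The identity behind Prucnal's substitution holds above any positive idempotent.

\begin{lemma}\label{lem:prucnal}
Let $p$ be a positive idempotent, and suppose that $g\le p$ and $g\le g^2$. If $pa=a$, then for every $b$
\[
(g\to a)\to(g\to b)=g\to(a\to b).
\]
\end{lemma}

\begin{proof}
From $ga\le pa=a$ we get $a\le g\to a$. So the left-hand side is below $a\to(g\to b)$, which equals the right-hand side. Conversely,
\[
(g\to(a\to b))(g\to a)g\le(g\to(a\to b))g\cdot(g\to a)g\le(a\to b)a\le b. \qedhere
\]
\end{proof}

\section{Substitutions for Premises Equal to the Identity}\label{sec:lifting}

We need an extension of a given algebra in which all the old elements have the form $b\to f$ for a single $f$. Meyer's \emph{reflection}~\cite{Me73} provides one; see also~\cite{GR04}.

\begin{lemma}\label{lem:reflection}
Every $\m M\in\Vn$ is a subalgebra of some $\m M^\dagger\in\Vn$ that has a least element and contains elements $a'$, for $a\in M$, such that $a\to b'=(ab)'$ and $b'\to a'=a\to b$ for all $a,b\in M$.
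\end{lemma}

\begin{proof}
Let $M'=\{a':a\in M\}$ be a disjoint copy of $M$ with the dual order. The lattice of $\m M^\dagger$ is the ordinal sum $\{\bot\}<M<M'<\{\top\}$. Extend the multiplication commutatively by making $\bot$ a zero and putting
\[
ab':=(a\to b)',\qquad a'b':=\top,\qquad \top d:=\top\quad\text{for }d\ne\bot .
\]
We have $a(bd')=(ab\to d)'=(ab)d'$. Any other product of three elements, not all in $M$, is $\bot$ if some factor is $\bot$ and is $\top$ otherwise. So the multiplication is associative.

For $a,b\in M$, the residual $a\to b$ is as in $\m M$ and $b'\to a=\bot$, since multiplication by an element of $M'\cup\{\top\}$ never yields an element of $M$. Next, $ad'\le b'$ if and only if $ab\le d$, if and only if $d'\le(ab)'$; hence $a\to b'=(ab)'$. Also, for $d\in M$, $db'\le a'$ if and only if $d\le a\to b$; hence $b'\to a'=a\to b$. Finally, $\bot\to d=d\to\top=\top$ for all $d$, and all other residuals involving $\bot$ or $\top$ equal $\bot$. The inequality $d^n\le d^{n+1}$ holds for $d=\bot$, and $d^{n+1}=\top$ for every other new element $d$.
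\end{proof}

We reserve a variable $y$, which does not occur in the terms to be translated. For a formula $Y$, translate each term $t$ into a formula $t^Y$ by
\[
x^Y:=x\to Y,\qquad (t_1\to t_2)^Y:=t_1^Y\to t_2^Y,\qquad (t_1t_2)^Y:=(t_1^Y\to(t_2^Y\to Y))\to Y .
\]
If $h$ is a valuation in $\m B$, then $t\mapsto h(t^Y)$ is a valuation in $\m B^{h(Y)}$, by Lemma~\ref{lem:regular}.

Let $T$ be a finite set of terms. Let $\Delta_T$ be a list consisting of $n$ copies of $\rho^y$ and $n$ copies of $\rho^y\to(y\to y)$, for each $\rho\in T$. The second formula serves to dispose of the first. We put
\[
Y_T:=\Delta_T\to y\qquad\text{and}\qquad t^\sharp:=t^{Y_T}.
\]

\begin{theorem}\label{thm:lifting}
Let $T$ be a finite set of terms and $t$ a term.
\begin{enumerate}[(1)]
\item If every valuation in a residuated monoid that satisfies $T$ also satisfies $t$, then $\vdash t^\sharp$.
\item If $\vdash t^\sharp$, then $t$ is satisfied by every valuation $v$ in a member of $\Vn$ such that $v(\rho)=1$ for all $\rho\in T$.
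\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $h$ be a valuation in some $\m B\in\Vn$. Put $f:=h(y)$, $p:=1_f$, $a_\rho:=h(\rho^y)$, and
\[
g:=\prod_{\rho\in T}\big(a_\rho(a_\rho\to p)\big)^n ,
\]
so that $h(Y_T)=g\to f$. We have $g\le p$, because $a_\rho(a_\rho\to p)\le p$ and $p$ is a positive idempotent. We have $g\le g^2$, because $g$ is an $n$th power. Moreover, $a_\rho^n\le a_\rho^{n+1}$ and $a_\rho\in B^f$ give
\begin{equation}\label{eq:g}
g\le ga_\rho\le pa_\rho=a_\rho .
\end{equation}
By Lemmas~\ref{lem:regular} and~\ref{lem:prucnal}, the map $a\mapsto g\to a$ preserves $\to$ on $B^f$. It sends $h(y)$ to $h(Y_T)$ and $h(x\to y)$ to $h(x\to Y_T)$. Therefore
\begin{equation}\label{eq:sharp}
h(t_0^\sharp)=g\to h(t_0^y)\qquad\text{for every term }t_0 .
\end{equation}
By~\eqref{eq:g} and~\eqref{eq:sharp}, $1\le h(\rho^\sharp)$ for all $\rho\in T$. By the last claim of Lemma~\ref{lem:regular}, the valuation $t_0\mapsto h(t_0^\sharp)$ in $\m B^{g\to f}$ satisfies $T$. Hence it satisfies $t$, that is, $1\le h(t^\sharp)$.

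(2) Let $v$ be such a valuation in $\m M\in\Vn$. Define a valuation $h$ in $\m M^\dagger$ by $h(y):=1'$ and $h(x):=v(x)'$ for $x\ne y$. For $a,b\in M$ we have $a'\to1'=a$ and $(a\to(b\to1'))\to1'=ab$. By induction, $h(t_0^y)=v(t_0)$ for every term $t_0$. Also $h(y\to y)=1$. So every member of $\Delta_T$ has value $1$, and $h(Y_T)=h(y)$. Consequently $v(t)=h(t^y)=h(t^\sharp)\ge1$.
\end{proof}

\begin{remark}\label{rem:obstacle}
Part~(2) requires $v(\rho)=1$, whereas a model of $\rho$ only gives $v(\rho)\ge1$. By Lemma~\ref{lem:fibers}(2), the equality forces the values of all subterms of $\rho$ into the lowest fiber. This cannot be arranged by passing to an extension of the model, since $1_a$ is the same there. So we have to change the premises as well as the model.
\end{remark}

\section{Decompositions of Premises}\label{sec:premises}

From now on $\Gamma$ is a finite set of formulas. We name its subformulas by extension variables, a standard device (see~\cite{Je16} for a use in substructural logic). Here, however, the name of $\alpha$ is a residual $u\to x_\alpha$, and the conditions that we impose never contain a name as a subterm.

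Choose pairwise distinct variables $u,r,s$, variables $x_\alpha,z_\alpha$ for each formula $\alpha$, and variables $w_1,w_2,\dots$, all different from $y$. For a formula $\alpha$, let $\alpha^*$ be the result of simultaneously replacing each variable $\xi$ in $\alpha$ by $u\to x_\xi$. For an implication $\alpha\to\beta$, define the terms
\[
\theta_1:=u\to x_\alpha r,\qquad \theta_2:=u\to x_{\alpha\to\beta}\,\theta_1,\qquad
\theta_3:=r\to\theta_2s,\qquad \theta_{\alpha\beta}:=s\to\theta_3u ,
\]
where multiplication binds more tightly than $\to$. Consider the following inequalities, for all $\gamma\in\Gamma$ and all subformulas $\alpha\to\beta$ of members of $\Gamma$:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} $u\le x_\gamma$,
\item\label{E2} $z_\alpha u\le x_\alpha$,
\item\label{E3} $z_\alpha\to x_\beta\le x_{\alpha\to\beta}$,
\item\label{E4} $\theta_{\alpha\beta}\le x_\beta$.
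\end{enumerate}
Enumerate them as $\lambda_i\le\mu_i$ for $1\le i\le k$, and split each one in two by putting
\[
T_\Gamma:=\{\lambda_i\to w_i,\ \ w_i\to\mu_i\ :\ 1\le i\le k\}.
\]

\begin{lemma}\label{lem:entails}
Every valuation in a residuated monoid that satisfies $T_\Gamma$ also satisfies $\gamma^*$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We identify terms with their values, so that \ref{E1}--\ref{E4} hold. Put $e_\alpha:=u\to x_\alpha$. We claim that $e_{\alpha\to\beta}=e_\alpha\to e_\beta$ for each subformula $\alpha\to\beta$ of a member of $\Gamma$.

By~\ref{E2} we have $z_\alpha\le e_\alpha$. Hence, by~\ref{E3},
\[
e_\alpha\to e_\beta\le z_\alpha\to(u\to x_\beta)=u\to(z_\alpha\to x_\beta)\le e_{\alpha\to\beta}.
\]
For the reverse inequality put $e:=e_{\alpha\to\beta}\,e_\alpha$. Then, successively,
\begin{align*}
e_\alpha ru&\le x_\alpha r, &&\text{so}\quad e_\alpha r\le\theta_1;\\
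eru&\le x_{\alpha\to\beta}\,\theta_1, &&\text{so}\quad er\le\theta_2;\\
esr&\le\theta_2s, &&\text{so}\quad es\le\theta_3;\\
eus&\le\theta_3u, &&\text{so}\quad eu\le\theta_{\alpha\beta}.
\end{align*}
Now~\ref{E4} gives $e\le e_\beta$, which proves the claim. By induction, $\alpha^*=e_\alpha$ for each subformula $\alpha$ of a member of $\Gamma$. Finally, $1\le e_\gamma$ for $\gamma\in\Gamma$, by~\ref{E1}.
\end{proof}

\begin{lemma}\label{lem:expands}
Let $v$ be a valuation in a residuated monoid $\m A$ that satisfies $\Gamma$. There is a valuation $\bar v$ in $\m A$ that satisfies $T_\Gamma$ and has $\bar v(\delta^*)=v(\delta)$ for every formula $\delta$.
\end{lemma}

\begin{proof}
Let $\bar v$ send $u,r,s$ to $1$, send $x_\alpha$ and $z_\alpha$ to $v(\alpha)$, and send $w_i$ to the resulting value of $\lambda_i$. Then~\ref{E1} holds by assumption, \ref{E2} and~\ref{E3} are equalities, and~\ref{E4} reads $v(\alpha\to\beta)v(\alpha)\le v(\beta)$. The last claim follows from $\bar v(u\to x_\xi)=v(\xi)$.
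\end{proof}

\section{Gluing a Model over a Lower Fiber}\label{sec:gluing}

We first construct a finite algebra $\m K$, independent of $\Gamma$, in which all members of $T_\Gamma$ can take the value $1$ while all the names $u\to x_\alpha$ take a value $q>1$. We then attach a model of $\Gamma$ to it.

Let $\m C$ be the ordered monoid $1<c<q$ with $c^2=cq=q^2=q$. Take eight commuting letters
\[
\U_0,\ \U_1,\ \U_2,\qquad \R_0,\ \R_1,\ \R_2,\qquad \Sl_0,\ \Sl_1 .
\]
Let $N$ consist of the empty word, the letters, and the products of two distinct letters, subject to four identifications:
\begin{equation}\label{eq:relations}
\U_1\R_0=\U_0\R_1,\qquad \U_1\R_1=\U_0\R_2,\qquad \R_2\Sl_0=\R_0\Sl_1,\qquad \Sl_1\U_0=\Sl_0\U_1 .
\end{equation}
The eight words displayed are distinct, so no further words are identified. On $P:=(C\times N)\cup\{\infty\}$ put $(a,\W)(b,\W'):=(ab,\W\W')$ if $\W\W'\in N$, and let all other products be $\infty$. This is associative: a product of three pairs with nonempty words is $\infty$ under either bracketing, and a pair with the empty word only affects the first coordinate. Order $P$ by making $\infty$ the greatest element and putting $(a,\W)\le(b,\W')$ if $a\le b$ and $\W=\W'$. Then $\m P$ is a partially ordered monoid. It satisfies $x\le x^2$, because $\m C$ does and $(a,\W)^2=\infty$ for nonempty $\W$. Hence
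\[
\m K:=\Dn\m P\in\mathsf V_1\subseteq\Vn .
\]

We write $a\W$ for ${\downarrow}(a,\W)$ and $+$ for union, and we omit a coefficient $1$ or an empty word. Each downset $X\ne P$ is uniquely a sum of such summands with distinct words. As long as all products of words stay in $N$, sums are multiplied like polynomials, keeping the largest coefficient of each word. For a letter $\ell$, the coefficient of $\W$ in $\ell\to X$ is the coefficient of $\ell\W$ in $X$, and $\W$ is absent if $\ell\W$ does not occur in $X$. We call $X$ \emph{linear} if all its words are letters.

The downset $q$ is a positive idempotent of $\m K$. The map $\varphi_q$ raises every coefficient to $q$, whereas $\psi_q$ deletes the summands with coefficient $1$ or $c$. We call these summands the \emph{gaps} of $X$. They are the places where $\psi_q(X)$ and $\varphi_q(X)$ differ, so by Lemma~\ref{lem:fibers}(3) an element of the lowest fiber must have a gap. Put $K^+:=K\smallsetminus\{\emptyset,1\}$.

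\begin{lemma}\label{lem:gaps}
The algebra $\m K$ has the following properties.
\begin{enumerate}[(1)]
\item The only element strictly below $1$ is $\emptyset$, and $K^+$ is closed under multiplication.
\item If $X\subseteq Y$ are linear and have a gap in common, then $X\to Y=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity of $\m P$ is minimal, so $K^+$ consists of the downsets that contain an element other than the identity. A product of two such elements is not the identity.

(2) We have $1\le X\to Y$. Let $a\ell$ be a common gap and $d\in X\to Y$, so that $d\cdot(a,\ell)\in Y$. As $Y$ is linear, $d$ is a pair consisting of some $b\in C$ and the empty word. The coefficient of $\ell$ in $Y$ is $a$, so $ba\le a$. Since $a\in\{1,c\}$, we have $ca>a$. Hence $b=1$.
\end{proof}

The identifications~\eqref{eq:relations} are chosen so that one gap survives each of the four residuations in $\theta_{\alpha\beta}$.

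\begin{lemma}\label{lem:kappa}
There is a valuation $\kappa$ in $\m K$ such that
\begin{enumerate}[(1)]
\item $\kappa(\rho)=1$ for every $\rho\in T_\Gamma$,
\item $\kappa(\delta^*)=q$ for every formula $\delta$,
\item all proper subterms of members of $T_\Gamma$, and all subterms of the formulas $\delta^*$, take values in $K^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:=q\U_0+\U_1+c\U_2$, and put
\[
\kappa(u):=\U_0,\qquad\kappa(r):=\R_0,\qquad\kappa(s):=\Sl_0,\qquad\kappa(x_\alpha):=V,\qquad\kappa(z_\alpha):=c .
\]
Thus $\varphi_q(\U_0)=q\U_0=\psi_q(V)$. We have $\U_0\to V=q$ and $q\to q=q$, which gives~(2). Using~\eqref{eq:relations}, we compute
\begin{align*}
\kappa(x_\alpha r)&=q\U_0\R_0+\U_0\R_1+c\U_2\R_0, & \kappa(\theta_1)&=q\R_0+\R_1,\\
\kappa(x_{\alpha\to\beta}\,\theta_1)&=q\U_0\R_0+q\U_0\R_1+\U_0\R_2+q\U_2\R_0+c\U_2\R_1, & \kappa(\theta_2)&=q\R_0+q\R_1+\R_2,\\
\kappa(\theta_2s)&=q\R_0\Sl_0+q\R_1\Sl_0+\R_0\Sl_1, & \kappa(\theta_3)&=q\Sl_0+\Sl_1,\\
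\kappa(\theta_3u)&=q\Sl_0\U_0+\Sl_0\U_1, & \kappa(\theta_{\alpha\beta})&=q\U_0+\U_1 .
\end{align*}
So the left-hand sides of \ref{E1}--\ref{E4} have the respective values
\[
\U_0,\qquad c\U_0,\qquad c\to V=q\U_0+\U_2,\qquad q\U_0+\U_1 ,
\]
and every right-hand side has the value $V$. Put $\kappa(w_i):=\kappa(\lambda_i)+\U_1$. In all four cases $\kappa(\lambda_i)\subseteq\kappa(w_i)\subseteq V$, and these three downsets are linear. The first two have a gap in common, namely $\U_0$, $c\U_0$, $\U_2$ and $\U_1$, respectively. The last two have the gap $\U_1$ in common. Lemma~\ref{lem:gaps}(2) now gives~(1). All the values mentioned in~(3) have been listed, and none of them is $\emptyset$ or $1$.
\end{proof}

Let $\m A\in\Vn$ have a least element $\bot$. We attach a copy of $A$ to each element of $K^+$, but only the negative cone of $A$ to the identity:
\[
K\circledast A:=(K^+\times A)\ \cup\ \{(1,a):a\le1\}\ \cup\ \{(\emptyset,\bot)\}.
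\]
Submonoids of direct products with a truncated copy at the identity are also used in algebraic proofs of the disjunction property; see~\cite{HT11}.

\begin{lemma}\label{lem:gluing}
With the coordinatewise order and multiplication, $K\circledast A$ is the universe of an algebra $\m K\circledast\m A\in\Vn$. Its residual satisfies
\[
(X,a)\to(Y,b)=\begin{cases}(X\to Y,\ a\to b)&\text{if }X\to Y\in K^+,\\ (1,1)&\text{if }X\to Y=1\text{ and }a\le b.\end{cases}
\]
\end{lemma}

\begin{proof}
Define $\iota$ on $K\times A$ by $\iota(\emptyset,a):=(\emptyset,\bot)$, $\iota(1,a):=(1,a\wedge1)$, and $\iota(X,a):=(X,a)$ for $X\in K^+$. This map is decreasing and idempotent, and it is monotone by Lemma~\ref{lem:gaps}(1). So it is an interior operator, and its image $K\circledast A$ is a lattice.

The image contains $(1,1)$ and is closed under multiplication. Indeed, $(\emptyset,\bot)$ is a zero, the pairs $(1,a)$ with $a\le1$ form a submonoid, and every other product has its first coordinate in $K^+$. Hence the image satisfies $x^n\le x^{n+1}$.

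An element of the image lies below a pair $d$ if and only if it lies below $\iota(d)$. So the image is residuated, with $(X,a)\to(Y,b)=\iota(X\to Y,\,a\to b)$. The displayed formula follows.
\end{proof}

\begin{proposition}\label{prop:exact:model}
Let $\m A\in\Vn$ have a least element, and let $v$ be a valuation in $\m A$ that satisfies $\Gamma$. There is a valuation $\hat v$ in $\m K\circledast\m A$ such that $\hat v(\rho)=(1,1)$ for all $\rho\in T_\Gamma$, and $\hat v(\delta^*)=(q,v(\delta))$ for every formula $\delta$.
\end{proposition}

\begin{proof}
Take $\bar v$ and $\kappa$ from Lemmas~\ref{lem:expands} and~\ref{lem:kappa}. Put $\hat v(x):=(\kappa(x),\bar v(x))\in K^+\times A$ for each variable $x$ that occurs in $T_\Gamma$ or in some $\delta^*$. By induction and the first case of Lemma~\ref{lem:gluing}, $\hat v(t)=(\kappa(t),\bar v(t))$ for every term $t$ covered by Lemma~\ref{lem:kappa}(3). In particular, $\hat v(\delta^*)=(q,v(\delta))$. Each $\rho\in T_\Gamma$ has the form $t_1\to t_2$, where $\kappa(t_1)\to\kappa(t_2)=1$ and $\bar v(t_1)\le\bar v(t_2)$. The second case of Lemma~\ref{lem:gluing} gives $\hat v(\rho)=(1,1)$.
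\end{proof}

\begin{remark}
The representation theorems of~\cite{BGJPS25} concern algebras whose fibers are closed under residuation. Our construction depends on the failure of this closure. For a subformula $\alpha$ of a member of $\Gamma$, the values of $u$ and $x_\alpha$ lie in the lowest fiber, by Remark~\ref{rem:obstacle}. Their residual $(q,v(\alpha))$ lies in a copy of $\m A$ whose identity is the larger positive idempotent $(q,1)$.
\end{remark}

\section{Structural Completeness}\label{sec:main}

Let $t\mapsto t^\sharp$ be the translation of Section~\ref{sec:lifting} for $T:=T_\Gamma$. We define the substitution $\sigma_\Gamma$ on each variable $\xi$ by
\[
\sigma_\Gamma\xi:=(u\to x_\xi)^\sharp=(u\to Y_T)\to(x_\xi\to Y_T).
\]
Both $\delta\mapsto\delta^*$ and $t\mapsto t^\sharp$ commute with $\to$. Hence $\sigma_\Gamma\delta=(\delta^*)^\sharp$ for every formula $\delta$.

\begin{theorem}\label{thm:main}
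Let $n\ge1$ and let $\Gamma$ be a finite set of formulas. In $\m L_n$, for every formula $\delta$,
\[
\Gamma\vdash\delta\quad\iff\quad{}\vdash\sigma_\Gamma\delta .
\]
Consequently $\m L_n$ is structurally complete. In particular, $\Rimp$ is structurally complete.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:entails} and Theorem~\ref{thm:lifting}(1), we have $\vdash\sigma_\Gamma\gamma$ for all $\gamma\in\Gamma$. As $\vdash$ is invariant under substitutions, $\Gamma\vdash\delta$ implies $\vdash\sigma_\Gamma\delta$.

Conversely, suppose that $\vdash\sigma_\Gamma\delta$, and let $v$ be a valuation in some $\m A\in\Vn$ that satisfies $\Gamma$. By Lemma~\ref{lem:reflection} we may assume that $\m A$ has a least element. The valuation $\hat v$ of Proposition~\ref{prop:exact:model} sends every member of $T_\Gamma$ to the identity. By Theorem~\ref{thm:lifting}(2),
\[
(1,1)\le\hat v(\delta^*)=(q,v(\delta)).
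\]
So $v$ satisfies $\delta$, and $\Gamma\vdash\delta$.

If the rule $\Gamma/\delta$ is admissible, then $\vdash\sigma_\Gamma\delta$, because $\sigma_\Gamma$ maps the members of $\Gamma$ to theorems. Hence the rule is derivable. The last claim follows from Proposition~\ref{prop:completeness}.
\end{proof}

Since $\sigma_\Gamma$ does not depend on $\delta$, rules with several conclusions are covered as well.

\begin{corollary}
Let $\Gamma$ be a finite set of formulas and $\Sigma$ any set of formulas. Suppose that every substitution that maps all members of $\Gamma$ to theorems of $\m L_n$ maps some member of $\Sigma$ to a theorem. Then $\Gamma\vdash\delta$ for some $\delta\in\Sigma$.
\end{corollary}

\begin{proof}
Apply the hypothesis to $\sigma_\Gamma$.
\end{proof}

\begin{corollary}
For every finite $\m A\in\Vn$, the reduct $\pair{A,\le,\to}$ embeds into the Lindenbaum algebra of $\m L_n$, ordered by provable implication.
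\end{corollary}

\begin{proof}
Take a variable $\xi_a$ for each $a\in A$. Let $\Gamma$ consist of the variables $\xi_a$ with $1\le a$, and of both implications between $\xi_{a\to b}$ and $\xi_a\to\xi_b$, for all $a,b\in A$. Then $a\mapsto\sigma_\Gamma\xi_a$ preserves $\to$ up to provable equivalence. If $a\le b$, then $\Gamma\vdash\xi_a\to\xi_b$. The converse holds because the valuation $\xi_a\mapsto a$ satisfies $\Gamma$. By Theorem~\ref{thm:main}, $a\le b$ if and only if $\vdash\sigma_\Gamma\xi_a\to\sigma_\Gamma\xi_b$.
\end{proof}

The last corollary uses two published results. The variety $\Vn$ has the finite embeddability property, so its universal theory is decidable~\cite{vA05}. Provability in $\Rimp$ is \textsc{2-ExpTime}-complete~\cite{Sc16}.

\begin{corollary}
Admissibility in $\m L_n$ is decidable, and admissibility in $\Rimp$ is \textsc{2-ExpTime}-complete.
\end{corollary}

\begin{proof}
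Admissibility coincides with derivability, which is expressed by a universal sentence about $\Vn$. For the second claim, $T_\Gamma$ consists of linearly many terms of bounded length, so $\sigma_\Gamma\delta$ is computable from $\Gamma$ and $\delta$ in polynomial time, up to renaming variables. This reduces admissibility to provability. Conversely, $\delta$ is provable if and only if $\emptyset/\delta$ is admissible.
\end{proof}

\section{Limiting Examples}\label{sec:examples}

In this section $n=1$. The first two examples show why the simpler substitutions fail, and the third shows that the choice of language matters.

\paragraph{A premise without a projective unifier.}
Prucnal's substitution is \emph{projective} in the sense of~\cite{Gh99}: the premises entail $\sigma\xi\to\xi$ and $\xi\to\sigma\xi$ for every variable $\xi$. In $\Rimp$, no substitution with this property for the premise $\xi_1\to\xi_2$ turns that premise into a theorem.

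To see this, use the three-element Sugihara chain $\bot<1<\top$. Its fibers are $\{1\}$ and $\{\bot,\top\}$, so a formula takes the value $1$ exactly when all its variables do. If $\sigma$ is projective, then $\sigma\xi$ and $\xi$ have the same value under every valuation that satisfies $\xi_1\to\xi_2$. Sending $\xi_1$ to $1$ and all other variables to $\top$ shows that $\sigma\xi_1$ contains only $\xi_1$. Sending $\xi_2$ to $1$ and all other variables to $\bot$ shows that $\sigma\xi_2$ contains only $\xi_2$. Sending all variables to $\top$ shows that $\sigma\xi_1$ has the value $\top$ when $\xi_1$ does. So under $\xi_1\mapsto\top$ and $\xi_2\mapsto1$, the formula $\sigma\xi_1\to\sigma\xi_2$ has the value $\top\to1=\bot$.

\paragraph{The original premises cannot serve as $T$.}
Take $T:=\{x\}$ in Section~\ref{sec:lifting}. In the proof of Theorem~\ref{thm:lifting}(1), write $a:=a_x$. Contracting the factor $a\to p$ of $g$ gives
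\[
g\le g(a\to p)\le p(a\to p)=a\to p\le a\to(a\to a).
\]
By~\eqref{eq:sharp}, $(x\to(x\to x))^\sharp$ is a theorem. But $x\nvdash x\to(x\to x)$, because in $\m K$ we have $1\le c$ and $c^2\nleqslant c$.

\paragraph{Multiplication as a primitive connective.}
Although the proof makes use of multiplication, the theorem fails once multiplication is added to the language of the logic. In the usual cut-free sequent calculus with exchange and contraction~\cite{GJKO07}, a proof of $\alpha\cdot\beta$ from the empty antecedent must end with the right rule for multiplication, applied to proofs of $\alpha$ and of $\beta$ from the empty antecedent. So the rule $\{\xi_1\cdot\xi_2\}/\xi_1$ is admissible. It is not derivable, because in $\m K$ we have $1\le\U_0\cdot\U_0=P$ and $1\nleqslant\U_0$.

\section{Conclusion}\label{sec:conclusion}

We have shown that every finitely axiomatized theory of $\Rimp$, and of each $\m L_n$, is the inverse image of the set of theorems under a substitution. The partition into fibers locates the obstacle to Prucnal's method, since only premises in the lowest fiber can be discarded. It also suggests the remedy, which is to describe a model from a fiber below it. Table~\ref{tab:summary} lists the status of the logics that we have discussed.

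\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
\textbf{Logic} & \textbf{Structurally complete} & \textbf{Reference}\\ \hline
$\m{BCI}$ & no & \cite{KH16}\\
$\m{BCK}$ & no & \cite{Ko14}\\
$\m L_n$ for $n\ge2$ & yes & Theorem~\ref{thm:main}\\
$\Rimp=\m{BCIW}=\m L_1$ & yes & Theorem~\ref{thm:main}\\
$\Rimp$ with conjunction & yes & \cite{SM92}\\
$\Rimp$ with multiplication & no & see Section~\ref{sec:examples}\\
Intuitionistic implication & yes & \cite{Pr72}\\ \hline
\end{tabular}
\caption{Structural completeness in the vicinity of relevant implication.}
\label{tab:summary}
\end{table}

Two questions remain. The inequality~\eqref{eq:g} needs exactly one extra copy of a premise, so our proof does not cover the axioms $x^n\le x^m$ with $m\ge n+2$. Are the corresponding implicational logics structurally complete? And the number of variables in $\sigma_\Gamma\xi$ grows with $\Gamma$. Is there a fixed number of variables that suffices to show that each underivable rule of $\Rimp$ is inadmissible?

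\end{document}
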